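# Thermal Lepton Pairs of Large Invariant Mass from Quark Gluon Plasma and Hot Hadronic Matter beyond Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract**

The leading thermal correction to the dilepton emission rate at invariant mass $M\gg T$ is proportional to $T^4/M^4$. It has so far been known at order $\alpha_s$, which is two loops in the photon self energy. Here it is obtained through order $\alpha_s^3$ in terms of the quark and gluon momentum fractions of the medium, in a form that holds in both phases of QCD. For the quark gluon plasma these fractions are then calculated analytically. This gives the complete three-loop term, of order $\alpha_s^2T^4$, and the terms of order $\alpha_s^{5/2}T^4$ and $\alpha_s^3\ln\alpha_s\,T^4$, for both polarizations of the virtual photon. At $M=4\pi T$ and $\alpha_s=0.25$ the new terms remove about half of the two-loop correction. The general formula also limits the $1/M^4$ correction in hadronic matter to about $0.1\%$ at $M=2$ GeV. The mass above which the plasma outshines hadronic matter can then be estimated from the expansion history, with no model of the hadronic spectral function.

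## List of Symbols

| Symbol | Meaning |
|---|---|
| $a$ | $\alpha_s/4\pi=g^2/16\pi^2$ in the $\overline{\rm MS}$ scheme |
| $\langle e^2\rangle$ | mean squared quark charge, $\sum_f e_f^2/N_f$ |
| $M$, $q=(q_0,\vec q\,)$ | invariant mass and four-momentum of the pair |
| $\hat m$ | Debye mass $m$ in units of $2\pi T$; $\hat m^2=(1+N_f/6)\,\alpha_s/\pi$ |
| ${\cal R}_{T},{\cal R}_L$ | spectral functions, normalized like the $e^+e^-$ ratio |
| ${\cal R}_0$ | Born value $3\sum_f e_f^2$ |
| $w$, $\Theta$ | enthalpy density ${\cal E}+{\cal P}$ and trace anomaly ${\cal E}-3{\cal P}$ |
| $\theta_q,\theta_g$ | thermal averages of the 00 components of the traceless quark and gluon stress tensors |
| $\xi$ | $(q_0^2+\vec q^{\,2}/3)/M^2$ |

## 1. Introduction

Lepton pairs leave a nuclear collision without rescattering, and the heavy ones are emitted preferentially by its hottest stage. To use them as a signal of the quark gluon plasma (QGP), one must know how brightly each phase shines.

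Alam, Sarkar, Roy, Hatsuda and Sinha [1] compared the Born rate from the QGP with the rates from several models of hot hadronic matter. For RHIC conditions they found that the QGP dominates at large mass in every model considered. The onset was model dependent: $M=1.4$ GeV in the Walecka model and $2.3$ GeV with Nambu scaling. They also observed that a hadronic continuum makes the two phases about equally bright, a property known as quark-hadron duality [2].

The QGP rate is now known at two loops. It was calculated first for pairs at rest [3], then at non-zero momentum [4], for separate polarizations [5] and at non-zero baryon density [6]. Zhao and He [7] have recently confirmed the two-loop rate by an independent method. Resummed results exist near the light cone [8], which is a different regime from the one studied here.

For $M\gg T$, Caron-Huot [9] showed that the thermal correction follows from the operator product expansion (OPE), where it is generated by anomalous dimensions. He obtained the term of order $\alpha_sT^4$ and pointed out that screening would first enter at order $g^5T^4$. This is the closest earlier work, and we use its method. Its leading-order result is the one employed in later sum rules [10] and in the comparison made in Ref. [7].

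Twist-two operators and the coefficient functions of deep inelastic scattering have also appeared in Euclidean in-medium sum rules [11, 12] and in the structure functions of the plasma [13]. To our knowledge, no thermal term of the large-mass rate has been calculated beyond two loops.

In this paper we calculate the next three terms. For three massless flavours, the spectral function that determines the rate is

$$
{\cal R}={\cal R}_{\rm vac}(M)+{\cal R}_0\,\frac{64\pi^3}{27}\,\alpha_s\,\xi\,\frac{T^4}{M^4}\,{\cal B}_V+O(T^6/M^6),
\tag{1.1}
$$

$$
{\cal B}_V=1-\frac{\alpha_s}{\pi}\left[\frac{25}{9}\ln\frac{M}{4\pi T}+9.246\right]+7\,\frac{\alpha_s}{\pi}\,\hat m-6\left(\frac{\alpha_s}{\pi}\right)^2\ln\hat m+O(\alpha_s^2),
\tag{1.2}
$$

where $\alpha_s=\alpha_s(M)$. The previously known result is ${\cal B}_V=1$.

The scope of the calculation is as follows. The quarks are massless, electromagnetism is treated at lowest order, and $M/T$ is large at fixed $q_0/M$. The OPE is continued term by term to time-like momenta. This is valid whenever the spectral function has an asymptotic expansion in powers and logarithms [9], which we assume, as that work does. Exponentially small or oscillating terms are not described. Real photons and the $\rho$ region are not treated.

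Section 2 fixes the formalism. Section 3 derives the rate in terms of momentum fractions, and section 4 calculates these fractions in the QGP. Section 5 treats the expansion of the fireball. The results are collected in section 6 and summarized in section 7. The sum-integrals are evaluated in the appendix.

## 2. Dilepton Emission: Formulation

Let $J_\mu=\sum_fe_f\bar\psi_f\gamma_\mu\psi_f$. Its retarded correlator is

$$
W^R_{\mu\nu}=i\int d^4x\,e^{iq\cdot x}\theta(x_0)\langle[J_\mu(x),J_\nu(0)]\rangle=-A_{\mu\nu}W_T-B_{\mu\nu}W_L .
\tag{2.1}
$$

The transverse and longitudinal projectors satisfy $A_{\mu\nu}+B_{\mu\nu}=g_{\mu\nu}-q_\mu q_\nu/q^2$. We define

$$
{\cal R}_{T,L}=\frac{12\pi}{M^2}\,{\rm Im}\,W_{T,L},\qquad {\cal R}=\frac{2{\cal R}_T+{\cal R}_L}{3}.
\tag{2.2}
$$

In the vacuum all three equal the light-quark $e^+e^-$ ratio ${\cal R}_{\rm vac}={\cal R}_0(1+\alpha_s/\pi+\dots)$. For massless leptons the rate per unit four-volume is [1]

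$$
\frac{dR}{d^4q}=\frac{\alpha^2}{12\pi^4}\,{\cal R}\,f_{BE}(q_0).
\tag{2.3}
$$

The lowest operators through which the medium enters the OPE have dimension four. They are the scalar $G^a_{\mu\nu}G^{a\mu\nu}$ and the traceless stress tensors of the individual quark flavours and of the gluons. In a heat bath with four-velocity $u$,

$$
\langle T_i^{\mu\nu}\rangle=\theta_i\,t^{\mu\nu},\qquad t^{\mu\nu}=\tfrac13(4u^\mu u^\nu-g^{\mu\nu}).
\tag{2.4}
$$

We use the combinations

$$
\theta_q=\sum_f\theta_f,\qquad \theta_{ns}=\sum_f\left(\frac{e_f^2}{\langle e^2\rangle}-1\right)\theta_f,\qquad \theta=\theta_q+\theta_g=\tfrac34w .
\tag{2.5}
$$

The ratios $\theta_i/\theta$ are the momentum fractions of the medium. They depend on the renormalization scale $\mu$, while $\theta$ does not.

## 3. Spectral Functions at Large Mass in Either Phase

### 3.1 The operator product expansion

Wilson coefficients do not depend on the state. The spin-two coefficients are therefore those of the second moments of the structure functions $F_2$ and $F_L$ [14, 15]. With $t_{\mu q}=t_{\mu\nu}q^\nu$ and $t_{qq}=q^\mu t_{\mu q}$, their contribution is

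$$
\delta W^R_{\mu\nu}=\frac{4\langle e^2\rangle}{q^4}\left[\Big(g_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\Big)t_{qq}\,f_L-\big(q^2t_{\mu\nu}-q_\mu t_{\nu q}-q_\nu t_{\mu q}+g_{\mu\nu}t_{qq}\big)f_2\right].
\tag{3.1}
$$

Here $Q^2=-q^2$ and

$$
f_k(Q^2)=\sum_{i=q,g,ns}C_k^i\big(a(Q^2)\big)\,\theta_i(Q^2),\qquad C^i_k=\sum_n c^i_{k,n}\,a^n .
\tag{3.2}
$$

At tree level $f_2=\theta_q+\theta_{ns}$ and $f_L=0$. The prefactor in Eq. (3.1) follows by expanding the forward Compton amplitude of a free quark to second order in its momentum $p$, with $\langle p|T^{\mu\nu}|p\rangle=2p^\mu p^\nu$.

We contract Eq. (3.1) with a polarization vector $n$ obeying $n\cdot q=0$ and $n^2=-1$. One has $t_{qq}=M^2\xi$. Also $t_{nn}=1/3$ for transverse $n$, and $t_{nn}=(1+4\vec q^{\,2}/M^2)/3$ for longitudinal $n$. It follows that

$$
2\,\delta W_T+\delta W_L=\frac{8\langle e^2\rangle\xi}{M^2}\,f_V,\qquad \delta W_T-\delta W_L=\frac{16\langle e^2\rangle\vec q^{\,2}}{3M^4}\,f_2,
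\tag{3.3}
$$

where $f_V=f_2-\tfrac32f_L$.

The scale dependence is governed by

$$
\theta_q'=-\theta_g'=-\sum_n a^{n+1}X_n,\qquad X_n=\gamma^q_n\theta_q+\gamma^g_n\theta_g,\qquad \theta_{ns}'=-\sum_na^{n+1}\gamma_n^{ns}\theta_{ns},
\tag{3.4}
$$

and by $a'=-\beta_0a^2-\beta_1a^3-\dots$. A prime denotes $d/d\ln\mu^2$. We have $\beta_0=11-2N_f/3$, and $\beta_1=64$ for $N_f=3$.

The $\overline{\rm MS}$ constants that we take from Refs. [14, 15] are listed in Table 1.

| | $i=q$ | $i=g$ | $i=ns$ |
|---|---|---|---|
| $\gamma_0^i$ | $32/9$ | $-2N_f/3$ | $32/9$ |
| $\gamma_1^i$ | $\frac{11744}{243}-\frac{416}{81}N_f$ | $-\frac{611}{81}N_f$ | $\frac{11744}{243}-\frac{256}{81}N_f$ |
| $c^i_{2,1}$ | $4/9$ | $-N_f/2$ | $4/9$ |
| $c^i_{L,1}$ | $16/9$ | $2N_f/3$ | $16/9$ |
| $\gamma_2^i$ | $290.424$ | $-3.858$ | $448.072$ |
| $c^i_{2,2}$ | $-4.874$ | $-26.755$ | $1.694$ |
| $c^i_{L,2}$ | $31.274$ | $38.843$ | $43.126$ |

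*Table 1: Anomalous dimensions and coefficient functions of the second moment. The last three rows are for $N_f=3$.*

### 3.2 Continuation to time-like momenta

The rational factors in Eq. (3.3) are real for $M^2>0$, so the imaginary part comes entirely from $f_k$. The retarded prescription gives $\ln Q^2=\ln M^2-i\pi$. A Taylor expansion then yields

$$
H_k\equiv\frac1\pi\,{\rm Im}f_k=-f_k'+\frac{\pi^2}{6}f_k'''+\dots,\qquad k=V,2,
\tag{3.5}
$$

with the derivatives taken at $\mu=M$. Each derivative costs one power of $a$.

Consider the singlet part and suppress the index $k$. We write

$$
f=\theta_q+aY_1+a^2Y_2+\dots,\qquad Y_n=c_n^q\theta_q+c_n^g\theta_g .
$$

Since $\theta_g'=-\theta_q'$, we have $Y_n'=\Delta_n\theta_q'$ with $\Delta_n=c_n^q-c_n^g$. In the same way $X_0'=\Gamma_0\theta_q'$, with

$$
\Gamma_0=\gamma_0^q-\gamma_0^g=\frac{32}{9}+\frac{2N_f}{3}.
\tag{3.6}
$$

At leading order $f'=-aX_0$. Two more derivatives give $f'''=-a^3(\beta_0+\Gamma_0)(2\beta_0+\Gamma_0)X_0$. Collecting powers of $a$,

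$$
\begin{aligned}
H={}&aX_0+a^2\big[X_1+\Delta_1X_0+\beta_0Y_1\big]\\
&+a^3\Big[X_2+\Delta_1X_1+\Delta_2X_0+\beta_1Y_1+2\beta_0Y_2-\frac{\pi^2}{6}(\beta_0+\Gamma_0)(2\beta_0+\Gamma_0)X_0\Big]+O(a^4).
\end{aligned}
\tag{3.7}
$$

The non-singlet part follows by replacing $q$ with $ns$ and dropping the gluon entries.

For any $N_f$, the singlet coefficients of $a^2$ are

$$
\begin{aligned}
H_V^{(2)}&=\Big(\frac{3884}{243}+\frac{136}{81}N_f\Big)\theta_q-\frac{3655}{162}N_f\,\theta_g,\\
H_2^{(2)}&=\Big(\frac{13316}{243}-\frac{296}{81}N_f\Big)\theta_q-\frac{2161}{162}N_f\,\theta_g .
\end{aligned}
\tag{3.8}
$$

For $N_f=3$ the full expressions are

$$
\begin{aligned}
H_V={}&a\big(\tfrac{32}{9}+21.02\,a-2596\,a^2\big)\theta_q-a\big(2+67.69\,a+812\,a^2\big)\theta_g\\
&+a\big(\tfrac{32}{9}+10.95\,a-2721\,a^2\big)\theta_{ns},\\[1mm]
H_2={}&a\big(\tfrac{32}{9}+43.84\,a-1632\,a^2\big)\theta_q-a\big(2+40.02\,a-459\,a^2\big)\theta_g\\
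&+a\big(\tfrac{32}{9}+44.43\,a-1053\,a^2\big)\theta_{ns}.
\end{aligned}
\tag{3.9}
$$

### 3.3 The scalar operator and the general formula

For $N_f=3$ the scalar contribution to $W_{T,L}/q^2$ is [16]

$$
\frac{\sum_fe_f^2}{12\,Q^4}\Big(1-\frac{22}{9}\,a(Q^2)\Big)\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle_{\rm inv}.
\tag{3.10}
$$

By the trace anomaly, the thermal shift of this scale-invariant condensate is $-8\Theta/9$. Using ${\rm Im}\,a=\pi\beta_0a^2+O(a^3)$, both polarizations receive

$$
{\cal R}_S={\cal R}_0\,\frac{11}{27}\,\alpha_s^2\,\frac{\Theta}{M^4}\,\big[1+O(\alpha_s)\big].
\tag{3.11}
$$

For other values of $N_f$ only the numerical factor changes.

Combining Eqs. (2.2), (3.3) and (3.5), we obtain, up to operators of dimension six,

$$
{\cal R}={\cal R}_{\rm vac}+32\pi^2\langle e^2\rangle\,\xi\,\frac{H_V}{M^4}+{\cal R}_S,\qquad
{\cal R}_T-{\cal R}_L=64\pi^2\langle e^2\rangle\,\frac{\vec q^{\,2}H_2}{M^6}.
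\tag{3.12}
$$

Only the coupling at the scale $M$ has been assumed small. The medium itself may be hadronic or strongly coupled. Keeping only $H_k=aX_0$ reproduces Eqs. (3.7a) and (3.7b) of Ref. [9].

## 4. Quark and Gluon Content of the Plasma

A complete three-loop rate also requires $\theta_q$ and $\theta_g$ at order $g^2$, in the same scheme as Table 1. The pressure fixes only their sum. Thermal averages of the corresponding bare lattice operators have been used to renormalize the total stress tensor [17]. Here we need the $\overline{\rm MS}$ operators, which we now calculate. The chemical potentials are zero, so $\theta_{ns}=0$.

### 4.1 Hard momenta

We work in $D=d+1=4-2\epsilon$ Euclidean dimensions and deform the quark Lagrangian to

$$
\bar\psi\gamma_\mu(\delta_{\mu\nu}+h_{\mu\nu})D_\nu\psi,\qquad h_{\mu\nu}=\lambda\Big(\delta_{\mu0}\delta_{\nu0}-\frac{\delta_{\mu\nu}}{D}\Big).
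\tag{4.1}
$$

The deformation is gauge invariant. If $F$ is the free energy density, the bare $\theta_q$ equals $-\partial F/\partial\lambda$ at $\lambda=0$.

Let $\hat P=(1+h)P$ and $[P]=P_0^2-P^2/D$, so that $\hat P^2=P^2+2\lambda[P]+O(\lambda^2)$. Sum-integrals over fermionic and bosonic momenta are written $\int_P$ and $\int_K$. We need

$$
I_b=\int_K\frac1{K^2},\qquad I_f=\int_P\frac1{P^2},\qquad E_b=-\int_K\frac{K_0^2}{K^2}.
\tag{4.2}
$$

At one loop,

$$
\theta_q^{(0)}=12N_f(1-2^{-d})E_b,\qquad \theta_g^{(0)}=8(d-1)E_b .
\tag{4.3}
$$

At $d=3$ these equal $7N_f\pi^2T^4/20$ and $8\pi^2T^4/15$. The free value of $aX_0$ is therefore

$$
U=\frac{8\pi^2}{9}N_f\,a\,T^4=\frac{N_fg^2T^4}{18}.
\tag{4.4}
$$

At two loops a single diagram contains quarks. In Feynman gauge, with $K=P'-P$, its Dirac trace gives

$$
F_2=8N_fg^2\int_{PP'}\frac{(1-d)\,\hat P\cdot\hat P'+4P_\mu h_{\mu\nu}P'_\nu}{K^2\,\hat P^2\,\hat P'^2}+O(\lambda^2).
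\tag{4.5}
$$

We substitute

$$
2\hat P\cdot\hat P'=\hat P^2+\hat P'^2-K^2-2\lambda[K],\qquad 2P_\mu h_{\mu\nu}P'_\nu=\lambda\big([P]+[P']-[K]\big).
$$

Integration by parts in the spatial momentum gives $\int_P[P]/P^4=jI_f$ and $\int_K[K]/K^4=jI_b$, with $j=-d(d-1)/(2D)$. Differentiating Eq. (4.5), we find

$$
\theta_q^{(2)}=-8N_fg^2\Big\{2(d-1)j\,I_f(I_b-I_f)+(d-3)S_K+4S_P\Big\}.
\tag{4.6}
$$

The remaining two-loop integrals factorize, as shown in the appendix:

$$
\begin{aligned}
S_P&=\int_{PP'}\frac{[P]}{K^2P^2P'^2}=\Big(\frac{d-2}{d-3}-\frac1D\Big)I_bI_f,\\
S_K&=\int_{PP'}\frac{[K]}{K^2P^2P'^2}=\Big(\frac{d-2}{d-3}-\frac1D\Big)I_f^2 .
\end{aligned}
\tag{4.7}
$$

Put $L=2\ln(\mu/4\pi T)$ and $Z_n=\zeta'(-n)/\zeta(-n)$. With the expansions (A.2), and dropping terms that vanish as $\epsilon\to0$,

$$
\theta_q^{(2)}=16N_fg^2\Big(\frac{I_bI_f}{\epsilon}-2I_f^2\Big)=-U\Big[\frac1\epsilon+2L+5+4Z_1-2\ln2\Big].
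\tag{4.8}
$$

The $\overline{\rm MS}$ counterterm is fixed by Eq. (3.4). It must be evaluated with the $d$-dimensional averages (4.3):

$$
\frac a\epsilon\Big(\gamma_0^q\theta_q^{(0)}+\gamma_0^g\theta_g^{(0)}\Big)=U\Big[\frac1\epsilon+L+\frac{12}{5}+2Z_3-\frac25\ln2\Big].
\tag{4.9}
$$

The sum of Eqs. (4.8) and (4.9) is $-U(L+c)$, where

$$
c=\frac{13}{5}-\frac85\ln2+4\,\frac{\zeta'(-1)}{\zeta(-1)}-2\,\frac{\zeta'(-3)}{\zeta(-3)}=8.1403\ldots
\tag{4.10}
$$

Two checks are available. The first is the cancellation of the poles. It is not automatic, because the pole in Eq. (4.8) comes from $I_bI_f$, while that in Eq. (4.9) comes from $E_b$ and the known anomalous dimensions.

The second check uses the gluon operator. Inserting the quark-loop self energy $\Pi_{\mu\nu}$ changes $\langle G^a_{\mu\alpha}G^a_{\nu\alpha}\rangle$ by

$$
-8\int_K\Big(\frac{K_\mu K_\nu\Pi_{\alpha\alpha}}{K^4}+\frac{\Pi_{\mu\nu}}{K^2}\Big).
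$$

The same reduction as above gives

$$
\theta_g^{(2)}\big|_{N_f}=8N_fg^2\Big\{-2(d-1)j\,I_fI_b+(d-3)S_K+4S_P\Big\}.
\tag{4.11}
$$

At $\lambda=0$, $F_2=-4N_fg^2(d-1)(2I_bI_f-I_f^2)$, which scales as $T^{2(d-1)}$. The sum of Eqs. (4.6) and (4.11) equals $-(d/D)\,T\,\partial F_2/\partial T$ for every $d$, as thermodynamics requires.

### 4.2 Soft momenta

Terms non-analytic in $g^2$ come from the static electric modes. Their free energy is known [18]:

$$
F_{\rm soft}=-\frac{2Tm^3}{3\pi}-24\,a\,T^2m^2\ln\frac mT+O(g^4T^4).
\tag{4.12}
$$

Here $m^2=g^2T^2+m_f^2$, and $m_f^2=N_fg^2T^2/6=3U/T^2$ is the quark contribution.

After a rescaling of $\psi$, the deformation (4.1) changes the velocity of the quarks to $v=1-\lambda+O(\lambda^2)$. Their static colour susceptibility scales as $v^{-3}$. Hence $\partial m^2/\partial\lambda=3m_f^2$.

The deformation also alters the kinetic terms and gauge coupling of the static theory at relative order $g^2$, and its $A_0^4$ vertex at order $g^4$. These changes, like the two-loop correction to $m^2$, affect $F$ only at order $g^5$ or higher. The soft part of $\theta_q$ is therefore $-3m_f^2\,\partial F_{\rm soft}/\partial m^2$.

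Adding the hard part, we obtain

$$
\theta_q(\mu)=\frac{7\pi^2}{20}N_fT^4-U\Big[L+c-18\,\hat m-216\,a\ln\hat m+O(a)\Big].
\tag{4.13}
$$

To the same accuracy the total is $\theta=-3F$, which is [18]

$$
\theta=\theta^{(0)}-\frac{8\pi^2}{3}\Big(3+\frac54N_f\Big)aT^4+m^2T^2\big(4\hat m+72\,a\ln\hat m\big)+O(a^2T^4).
\tag{4.14}
$$

For $N_f=3$, the quark momentum fraction of the plasma thus begins as

$$
\frac{\theta_q}{\theta}=\frac{63}{95}\Big[1-\frac{\alpha_s}{\pi}\Big(\frac{40}{63}L+2.326\Big)+O(\alpha_s^{3/2})\Big].
\tag{4.15}
$$

## 5. Evolution Dynamics

We first integrate Eq. (2.3) over the momentum of the pair, replacing $f_{BE}$ by the Boltzmann factor. For $q_0=M\cosh y$ one has $\xi=\sinh3y/(3\sinh y)$. The identity

$$
\int_0^\infty dy\,\sinh y\,\sinh ny\;e^{-z\cosh y}=\frac nzK_n(z)
$$

then gives

$$
\frac{dR}{dM}=\frac{\alpha^2M^2T}{3\pi^3}\left[({\cal R}_{\rm vac}+{\cal R}_S)\,K_1\Big(\frac MT\Big)+32\pi^2\langle e^2\rangle\frac{H_V}{M^4}\,K_3\Big(\frac MT\Big)\right].
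\tag{5.1}
$$

For comparison with Ref. [1] we adopt its boost-invariant expansion, which has three stages:

1. The QGP cools as $T\propto\tau^{-1/3}$, from $T_i$ to $T_c$ at time $\tau_Q$.
2. A mixed phase, with QGP fraction $(r\tau_Q/\tau-1)/(r-1)$, lasts until $\tau_H=r\tau_Q$.
3. Hadronic matter cools as $T\propto\tau^{-\delta}$, down to $T_f$.

The integral $\int\tau\,d\tau$ of the leading term of Eq. (5.1) is of a standard type [19]. Let $z_{i,c}=M/T_{i,c}$ and $\Phi(z)=z^4K_2(z)+2z^3K_3(z)$, so that $\Phi'(z)=-z^4K_1(z)$. Up to a common factor, the yields from quark matter (QM) and hadronic matter (HM) are

$$
\begin{aligned}
y_{\rm QM}&=\frac{3\,[\Phi(z_i)-\Phi(z_c)]}{z_c^5K_1(z_c)}+\frac{r-1}{2},\\
y_{\rm HM}&=\frac{r(r-1)}{2}+\frac{r^2}{\delta}\int_1^{T_c/T_f}dx\;x^{2/\delta-2}\,\frac{K_1(z_cx)}{K_1(z_c)} .
\end{aligned}
\tag{5.2}
$$

The factor ${\cal R}_{\rm vac}$ cancels in their ratio.

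The two yields cross at most once. To see this, note that $K_1/K_0$ is the mean of $\cosh y$ with weight $e^{-z\cosh y}$, and so decreases with $z$. Therefore $-zK_1'/K_1=1+zK_0/K_1$ increases with $z$. It follows that $K_1(M/T)/K_1(M/T_c)$ increases with $M$ for $T>T_c$ and decreases for $T<T_c$. Thus $y_{\rm QM}$ rises with $M$ while $y_{\rm HM}$ falls.

## 6. Results

### 6.1 Static rate from the QGP

We write $X_0=\Gamma_0\theta_q-\tfrac23N_f\theta$ and insert Eqs. (4.13) and (4.14) at $\mu=M$:

$$
\begin{aligned}
\frac{aX_0}{U}=1&-a\Big[\Gamma_0(L+c)-6-\frac52N_f\Big]+(18\Gamma_0-48-8N_f)\,a\hat m\\
&+(216\Gamma_0-864-144N_f)\,a^2\ln\hat m+O(a^2).
\end{aligned}
\tag{6.1}
$$

In Eq. (3.8) the free values of $\theta_q$ and $\theta_g$ suffice. They give

$$
\frac{a^2H_V^{(2)}}{U}=a\,\frac{714N_f-7823}{1080},\qquad \frac{a^2H_2^{(2)}}{U}=a\,\frac{14659-1554N_f}{1080}.
\tag{6.2}
$$

The scalar term is of order $\alpha_s^4T^4$, because $\Theta=O(\alpha_s^2T^4)$ in the plasma. Equation (3.12) now gives the main result of this paper:

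$$
\begin{aligned}
{\cal R}-{\cal R}_{\rm vac}&={\cal R}_0\,\frac{64\pi^3}{27}\,\alpha_s(M)\,\frac{(q_0^2+\vec q^{\,2}/3)\,T^4}{M^6}\,{\cal B}_V,\\
{\cal R}_T-{\cal R}_L&={\cal R}_0\,\frac{128\pi^3}{27}\,\alpha_s(M)\,\frac{\vec q^{\,2}\,T^4}{M^6}\,{\cal B}_2,
\end{aligned}
\tag{6.3}
$$

up to terms of order $T^6/M^6$, where

$$
\boxed{\;{\cal B}_k=1-a\Big[\Big(\frac{32}{9}+\frac{2N_f}{3}\Big)\Big(2\ln\frac{M}{4\pi T}+c\Big)-b_k\Big]+4(4+N_f)\,a\,\hat m-96\,a^2\ln\hat m+O(a^2)\;}
\tag{6.4}
$$

The constant $c$ is given by Eq. (4.10), and

$$
b_V=\frac{3414N_f-1343}{1080},\qquad b_2=\frac{1146N_f+21139}{1080}.
\tag{6.5}
$$

The omitted $a^2$ term is a polynomial in $\ln(M/T)$ and contains no logarithm of the coupling. If $a\ln(M/T)$ is not small, one should evaluate Eq. (4.13) at $\mu\sim2\pi T$, evolve it to $M$ with Eq. (3.4), and use Eq. (3.9).

For $N_f=3$, Eq. (6.4) reduces to Eq. (1.2). The factor ${\cal B}_2$ follows from that equation on replacing $9.246$ by $5.617$. Table 2 shows the partial sums.

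| Last order kept in the rate | $\alpha_s$ [9] | $\alpha_s^2$ | $\alpha_s^{5/2}$ | $\alpha_s^3\ln\alpha_s$ |
|---|---|---|---|---|
| ${\cal B}_V$ | 1 | 0.26 | 0.46 | 0.50 |
| ${\cal B}_2$ | 1 | 0.55 | 0.75 | 0.79 |

*Table 2: Thermal corrections relative to their two-loop values, for $N_f=3$, $M=4\pi T$ and $\alpha_s=0.25$.*

The three-loop term is large because two effects add. First, quarks and gluons enter $H_V$ with opposite signs, and higher orders increase the relative weight of the gluons. At $\alpha_s=0.25$, Eq. (3.9) changes sign at $\theta_q/\theta=0.36$, $0.46$ and $0.55$ in successive orders. Second, interactions lower the quark fraction of the plasma. At the parameters of Table 2, Eq. (4.15) takes it from $0.66$ to $0.54$.

The series converges slowly at this coupling, so Table 2 indicates the size of the corrections and is not a precise prediction. The thermal term is in any case a small part of the total rate. In ${\cal R}_T-{\cal R}_L$, however, there is no vacuum term, and ${\cal B}_2$ corrects the leading asymptotic behaviour itself. This difference controls the polarization of the pairs [20] and is the channel used in lattice estimates of the photon rate [21].

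### 6.2 Static rate from hadronic matter

In a dilute hadron gas, $\theta_i=\tfrac34\sum_h\langle x\rangle_i^h\,w_h$. Here $\langle x\rangle^h_i$ is the momentum fraction of parton $i$ in hadron $h$ at the scale $M$, and $w_h$ is the enthalpy density of that species (compare Ref. [11]). Equations (3.9) and (3.12) then give the correction directly.

A bound can be obtained without assuming diluteness. Suppose that the momentum fractions at the scale $M$ are non-negative, that $\theta_u=\theta_d$, and that $0\le{\cal P}\le{\cal E}$.

The ratio $H_V/(a\theta)$ is linear in the fractions. Its extremes therefore occur when all the momentum is carried by $u$ and $d$ quarks, by $s$ quarks, or by gluons. By Eq. (3.9) the three values are

$$
4.444+23.76\,a-3276\,a^2,\qquad 1.778+15.55\,a-1235\,a^2,\qquad -2-67.69\,a-812\,a^2 .
$$

For $\alpha_s\le0.35$ none exceeds $5.11$ in magnitude, at any of the three truncations.

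The spin-two part of $|{\cal R}-{\cal R}_{\rm vac}|/{\cal R}_0$ is then at most $(2\pi/3)(5.11)\,\alpha_s\xi w/M^4$. Since $|\Theta|\le w$, Eq. (3.11) adds at most $0.15\,\alpha_sw/M^4$. Using Eq. (5.1), the calculated dimension-four terms change the mass spectrum by

$$
\left|\frac{\delta(dR/dM)}{dR/dM}\right|\le11\,\alpha_s(M)\,\frac{w}{M^4}\,\frac{K_3(M/T)}{K_1(M/T)}
\tag{6.6}
$$

in either phase. The denominator is the rate calculated with ${\cal R}_{\rm vac}$.

In the equations of state of Ref. [1], $w=16.2\,T^4$ in the QGP. In the hadronic phase $w\le5.4\,T_c^4$, with $T_c=160$ MeV. At $M=2$ GeV and $\alpha_s=0.3$, the bound is $0.1\%$ for hadronic matter and $2.7\%$ for the QGP at $T=265$ MeV. Both numbers decrease at larger $M$.

### 6.3 Spectra with space-time evolution

These corrections are small enough for Eq. (5.2) to be used at $M\gtrsim2$ GeV. We take the RHIC parameters of Ref. [1]: $T_i=265$ MeV, $T_c=160$ MeV, $T_f=130$ MeV, and $r$ and $\delta$ from its Table 1. The entries of Table 3 follow from the large-argument series for $K_n$ and Simpson's rule.

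| Equation of state | $r$ | $\delta$ | $y_{\rm QM}/y_{\rm HM}$ at 2.0 GeV | at 2.6 GeV | Crossing mass (GeV) |
|---|---|---|---|---|---|
| Free masses | 6.93 | 0.215 | 0.26 | 0.78 | 2.7 |
| Walecka | 6.00 | 0.194 | 0.30 | 0.95 | 2.6 |
| Brown-Rho | 5.20 | 0.185 | 0.37 | 1.2 | 2.5 |
| Nambu | 3.02 | 0.152 | 0.77 | 2.9 | 2.1 |

*Table 3: The mass above which quark matter outshines hadronic matter.*

The Nambu value is close to the $2.3$ GeV of Ref. [1], whose spectral function in that scenario includes a continuum. The Walecka value is far above the $1.4$ GeV found there. The Walecka rate of Ref. [1] contains only pion annihilation and $\rho,\omega$ decays, so it lacks the term ${\cal R}_{\rm vac}$ required by Eq. (3.12).

The logarithm of $y_{\rm QM}/y_{\rm HM}$ rises by about 2 per GeV. The terms bounded by Eq. (6.6) therefore move the crossing by less than $0.02$ GeV.

That bound does not cover higher-dimensional operators, Pauli blocking of order $e^{-M/2T}$, or thermal changes of resonance structure. These may exceed the $1/M^4$ term near 2 GeV, so Table 3 is an estimate. A change of $20\%$ in the relative emissivity of the two phases would move each crossing by about $0.1$ GeV.

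## 7. Summary and Outlook

The $T^4$ term of the large-mass dilepton rate from the QGP has been extended from order $\alpha_s$ to orders $\alpha_s^2$, $\alpha_s^{5/2}$ and $\alpha_s^3\ln\alpha_s$. The result, Eqs. (6.3)–(6.5), is in closed form for any number of flavours and both polarizations. The new thermal ingredient is the renormalized quark part of the stress tensor, Eq. (4.13). At realistic couplings the new terms substantially reduce the two-loop correction.

For an arbitrary thermal medium, the spin-two contribution has been obtained through order $\alpha_s^3$ and the scalar contribution at its leading order $\alpha_s^2$. At the level of dimension-four operators, this replaces the model-by-model comparison of Ref. [1] with one formula for both phases.

Three matters remain open. The non-logarithmic $\alpha_s^3T^4$ term in the QGP needs one further quantity, $\theta_q$ at order $g^4$; the other ingredients are Eq. (3.9) and the known pressure. The $T^6$ terms beyond two loops involve twist-four operators. Near $T_c$ the expansion of section 4 is unreliable, and a lattice determination of the momentum fractions should be used in Eq. (3.9) instead.

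## Appendix: Thermal Sum-Integrals

Each loop carries the measure $T\sum_n(e^{\gamma_E}\mu^2/4\pi)^\epsilon\int d^dp/(2\pi)^d$. At fixed Matsubara frequency $\omega$, the spatial one-loop integral is

$$
A(\omega)=\Big(\frac{e^{\gamma_E}\mu^2}{4\pi}\Big)^{\epsilon}\frac{\Gamma(1-d/2)}{(4\pi)^{d/2}}|\omega|^{d-2}=-\frac{|\omega|}{4\pi}\Big(\frac{\mu}{2|\omega|}\Big)^{2\epsilon}\big[1+2\epsilon+O(\epsilon^2)\big].
\tag{A.1}
$$

The frequency sums are zeta functions. Through order $\epsilon$,

$$
\begin{aligned}
I_b&=\frac{T^2}{12}\big[1+\epsilon(L+2+2Z_1)\big],\\
I_f&=(2^{2-d}-1)I_b=-\tfrac12(1-2\epsilon\ln2)\,I_b,\\
E_b&=\frac{\pi^2T^4}{30}\big[1+\epsilon(L+2+2Z_3)\big],
\end{aligned}
\tag{A.2}
$$

with $Z_1=1.985054$ and $Z_3=0.645429$.

In the two-loop integrals the three frequencies act as masses. They can be oriented so that $\omega_1+\omega_2+\omega_3=0$. For such masses the spatial integral is known to factorize [22]:

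$$
\begin{aligned}
J&\equiv\int_{\vec p,\vec p\,'}\frac{1}{(\vec p^{\,2}+\omega_1^2)(\vec p\,'^2+\omega_2^2)\big((\vec p-\vec p\,')^2+\omega_3^2\big)}\\
&=\frac{d-2}{2(d-3)}\left[\frac{A_1A_2}{\omega_1\omega_2}+\frac{A_2A_3}{\omega_2\omega_3}+\frac{A_3A_1}{\omega_3\omega_1}\right].
\end{aligned}
\tag{A.3}
$$

Here $A_i=A(\omega_i)$. A term containing a vanishing frequency is zero in dimensional regularization.

Multiply Eq. (A.3) by $\omega_1^2$ and sum over frequencies. For sufficiently negative ${\rm Re}\,d$ the sums converge absolutely, and the result extends to other $d$ by analytic continuation. In each term, take the two frequencies in its denominator as the independent variables.

The first term is odd in $\omega_2$ and the third is odd in $\omega_3$, so both sum to zero. In the second term put $\omega_1^2=(\omega_2+\omega_3)^2$. Only the cross term survives, and

$$
T^2\sum\omega_1^2\,J=\frac{d-2}{d-3}\Big(T\sum_{\omega_2}A_2\Big)\Big(T\sum_{\omega_3}A_3\Big).
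\tag{A.4}
$$

If line 1 is a quark, the product of sums is $I_bI_f$. If it is the gluon, the product is $I_f^2$. The trace term in $[P]$ or $[K]$ cancels propagator 1 and gives $-1/D$ times the same product. This establishes Eq. (4.7).
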